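\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\f}{\infty}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Lg}{\mathcal L}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Unique beta expansions and the gaps of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_N(\beta)$ be the upper limit of the gaps between consecutive numbers of the form $\sum_{i=0}^n d_i\beta^i$ with $d_i\in\{0,1,\cdots,N-1\}$. Erd\H{o}s, Jo\'o and Komornik asked when $L_N(\beta)=0$. We relate this problem to unique $\beta$-expansions. For odd $N$ we show that $L_N(\beta)=0$ exactly when $\beta$ is not a Pisot number and lies below the generalized golden ratio $G_N$, the base at which non-trivial unique expansions appear. We prove the same criterion for every even $N\ge 4000$ and every $\beta$ that is not an algebraic integer. For the other even $N\ge4$ and such $\beta$ we reach the Komornik-Loreti constant for $N-1$ digits. For $N=2$ we prove Komornik's conjecture for all $\beta\le\sqrt2$, and for all $\beta<1.5213$ other than algebraic integers. In particular, the gaps between sums of distinct powers of $3/2$ tend to zero.
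\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Fix an integer $N\ge2$ and a real number $\beta>1$, and write $\A_N=\{0,1,\cdots,N-1\}$. A \emph{$\beta$-expansion} of $x$ is a sequence $(d_i)\in\A_N^\f$ with $x=\sum_{i\ge1}d_i\beta^{-i}$. For $\beta\le N$ the numbers that have an expansion fill the interval $[0,M]$, where
\[
M=\frac{N-1}{\beta-1}.
\]
Let $\mathbf U_{\beta,N}$ consist of those with only one expansion. Two critical bases govern this set. The first is the \emph{generalized golden ratio}
\[
G_N=\begin{cases}k+1&\text{if }N=2k+1,\\ \frac{k+\sqrt{k^2+4k}}2&\text{if }N=2k.\end{cases}
\]
For $\beta<G_N$ every point of $(0,M)$ has a continuum of expansions, while for $\beta>G_N$ the set $\mathbf U_{\beta,N}$ is infinite (see \cite{EJK90} for $N=2$ and \cite{Baker} in general). The second is the \emph{Komornik-Loreti constant} $\beta_c(N)$, beyond which $\mathbf U_{\beta,N}$ has positive Hausdorff dimension \cite{GS,KLD}. Kong and Li \cite{KL} computed this dimension for almost every $\beta$, and the remaining bases were treated in \cite{KKL,AlK}.

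The present paper concerns the other side of $G_N$. When no interior point has a unique expansion, must the finite expansions become uniformly dense at their own scale? This is a form of an old problem about the \emph{spectrum}
\[
X_{\beta,N}=\Big\{\sum_{i=0}^nd_i\beta^i:\ n\ge0,\ d_i\in\A_N\Big\}=\{x_0<x_1<x_2<\cdots\}.
\]
Put
\[
\ell_N(\beta)=\liminf_{n\to\f}(x_{n+1}-x_n),\qquad L_N(\beta)=\limsup_{n\to\f}(x_{n+1}-x_n).
\]
(Our $N$ is $m+1$ in the notation of \cite{AK,Feng}.) Erd\H{os}, Jo\'o and Komornik \cite{EJK90,EJK98,EK} asked for all pairs $(\beta,N)$ for which these quantities vanish. For $\ell_N$ the answer was found by Feng \cite{Feng}, building on Akiyama and Komornik \cite{AK}. For $L_N$ the following is known.
\begin{itemize}
\item $L_N(\beta)>0$ if $\beta$ is a Pisot number or $\beta\ge(N-1+\sqrt{N^2-2N+5})/2$ \cite{EK};
\item $L_{3m+1}(\beta)=0$ if $\beta<m+1$ is not a Pisot number \cite{AK};
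\item $L_N(\beta)=0$ if $\beta<\sqrt N$ and $\beta^2$ is not a Pisot number \cite{Feng};
\item $L_2(\beta)=0$ if $\beta\le\sqrt[3]2$ \cite{AK} or $\beta=\sqrt2$ \cite{EJK98}.
\end{itemize}
It is recorded as open in \cite[Section 1]{Feng} whether $L_N(\beta)=0$ for all pairs not excluded by the first item; see also \cite[Section 7]{AK}. The case $N=2$ is \emph{Komornik's conjecture}: $L_2(\beta)=0$ for every non-Pisot $\beta<(1+\sqrt5)/2$. We know of no base $\beta>\sqrt2$ for which it has been verified.

The earlier proofs find in the spectrum a sum of two sets, one with bounded gaps and one with small gaps. In Theorem \ref{th: odd} we observe that this method, combined with Feng's theorem, solves the problem for odd $N$, and that the threshold is $G_N$. For even $N$ the method stops early. Separating even and odd powers requires $\beta\le\sqrt N$, and splitting the alphabet requires $\beta<N/2$.

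Our main results, Theorems \ref{th: even} and \ref{th: two}, go beyond these barriers. For all even $N\ge4000$ they reach the sharp threshold $G_N$, for every base that is not an algebraic integer. Instead of splitting the spectrum, we follow two expansions of the same number and steer the difference of their remainders. A large gap can be closed only by a small difference of the right size that occurs at the right time. We obtain this control by prescribing the digit differences in advance, independently of the number being expanded.

\begin{example}
The sums of distinct powers of $3/2$ have gaps tending to zero. In base $5/2$ the gaps tend to zero for the digits $\{0,1,2,3\}$, but not for the digits $\{0,1,2\}$.
\end{example}

We do not prove Komornik's conjecture in full. Remark \ref{rem: open} lists the cases that remain.

Section \ref{sec: main} contains the notation and the main results. In Section \ref{sec: rem} we develop the tools common to all alphabets. Sections \ref{sec: odd}, \ref{sec: even} and \ref{sec: two} prove Theorems \ref{th: odd}, \ref{th: even} and \ref{th: two}, in that order. Section \ref{sec: ex} gives explicit consequences.

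\section{Preliminary and main results}\label{sec: main}

A \emph{block} is a finite string of integers, and $|w|$ is the length of the block $w$. For a block or a bounded sequence $w$ we write $\Pi(w)=\sum_iw_i\beta^{-i}$. The \emph{remainder} of $x$ after a block $w$ is
\[
T_w(x)=\beta^{|w|}\big(x-\Pi(w)\big).
\]
Thus $T_{vw}=T_w\circ T_v$. If $|v|=|e|$ and $v+e$ is the digitwise sum, then
\begin{equation}\label{eq: add}
T_{v+e}(x+y)=T_v(x)+T_e(y).
\end{equation}

A \emph{Pisot number} is a real algebraic integer $\beta>1$ whose other conjugates have modulus less than one; the integers $2,3,\cdots$ are included. We use the following theorem.

\medskip
\noindent\textbf{Feng's theorem} \cite[Theorem 1.1 and Corollary 1.2]{Feng}. \emph{The set $X_{\beta,N}-X_{\beta,N}$ is dense in $\R$ if and only if $\ell_N(\beta)=0$, and this holds if and only if $\beta<N$ and $\beta$ is not a Pisot number.}
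\medskip

We need the Komornik-Loreti constant only for $2k-1$ digits. Put $\overline d=2k-2-d$, and let $w^+$ and $w^-$ be the block $w$ with its last digit increased or decreased by one. Set
\[
\omega_0=k,\qquad \omega_{n+1}=\omega_n\overline{\omega_n}^{\,+}.
\]
These blocks converge to a generalized Thue-Morse sequence $(\lambda_i)=k\,(k-1)\,(k-2)\,k\cdots$. The constant $\beta_c(2k-1)$ is the base in which $(\lambda_i)$ is the quasi-greedy expansion of $1$ (see \cite{KoLo} and \cite[Section 2]{KL}). Remainders of that expansion are at most one, so $1\le k/\beta_c+k/\beta_c^2$. Hence
\[
k<\beta_c(2k-1)\le G_{2k}<k+1 .
\]

\begin{theorem}\label{th: odd}
Let $N\ge2$.
\begin{enumerate}
\item[(i)] If $\beta\ge G_N$, then $L_N(\beta)>0$.
\item[(ii)] If $\beta<\lceil N/2\rceil$ is not a Pisot number, then $L_N(\beta)=0$.
\end{enumerate}
In particular, for odd $N$ we have $L_N(\beta)=0$ if and only if $\beta<G_N$ and $\beta$ is not a Pisot number.
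\end{theorem}

Part (i) gives a negative answer to the question recorded in \cite{Feng} for every $N\ge3$. Both parts are short consequences of known results. The substance of the paper is in the next two theorems.

\begin{theorem}\label{th: even}
Let $N\ge4$ be even, and suppose that $\beta>1$ is not an algebraic integer.
\begin{enumerate}
\item[(i)] If $\beta<\beta_c(N-1)$, then $L_N(\beta)=0$.
\item[(ii)] If $N\ge4000$, then $L_N(\beta)=0$ if and only if $\beta<G_N$.
\end{enumerate}
\end{theorem}

So, for all but finitely many $N$, and for every transcendental or non-integer rational $\beta<N$,
\[
L_N(\beta)=0\quad\Longleftrightarrow\quad \mathbf U_{\beta,N}=\{0,M\}.
\]

\begin{theorem}\label{th: two}
Let $\beta_*\approx1.52138$ be the real root of $x^3=x+2$. Then $L_2(\beta)=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\beta<\beta_*$ is not an algebraic integer;
\item[(ii)] $\beta\le\sqrt2$ is not a Pisot number.
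\end{enumerate}
\end{theorem}

\section{Properties of remainders}\label{sec: rem}

In this section $1<\beta<N$, so that $M>1$. For
\begin{equation}\label{eq: eps}
0<\ep<\min\Big\{\frac{M-1}2,\ \frac M{\beta+1}\Big\}
\end{equation}
we put $C_\ep=[\ep,M-\ep]$.

\begin{lemma}\label{lem: core}
Every point of $C_\ep$ is mapped into $\inte C_\ep$ by some $T_d$ with $d\in\A_N$. Every point of $(0,M)$ is mapped into $\inte C_\ep$ by some $T_w$, where $w$ is a block over $\A_N$.
\end{lemma}
\begin{proof}
The intervals $d+\inte C_\ep$ have length greater than one, so their union is $(\ep,\beta M-\ep)$. Hence one digit suffices for every $x\in(\ep/\beta,M-\ep/\beta)$. Any other point of $(0,M)$ is brought into this interval by a block $0^n$ or $(N-1)^n$.
\end{proof}

\begin{definition}
A number $\de>0$ is \emph{realized from $x$ at time $n$} if there are $v,w\in\A_N^n$ such that $T_v(x),T_w(x)\in C_\ep$ and $|T_v(x)-T_w(x)|=\de$.
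\end{definition}

All our proofs beyond the splitting range rest on the next criterion. Its key requirement is that $K$ does not depend on $\de$.

\begin{proposition}\label{prop: criterion}
Fix $\ep$ as in \eqref{eq: eps} and an integer $K\ge0$. Suppose that there are arbitrarily small $\de>0$ with the following property: for some integer $n(\de)$, the number $\de$ is realized from every $x\in C_\ep$ at some time in $[n(\de),n(\de)+K]$. Then $L_N(\beta)=0$.
\end{proposition}
\begin{proof}
Let
\[
g_n=\max_{x\in C_\ep}\ \min_{w\in\A_N^n}|T_w(x)|.
\]
By Lemma \ref{lem: core} the sequence $(g_n)$ is non-increasing. Let $g$ be its limit. Every point of $\beta^nC_\ep$ is within $g_n$ of $X_{\beta,N}$, and these intervals cover a half-line by \eqref{eq: eps}. So it suffices to show that $g=0$.

Suppose that $g>0$, and put $\eta=g\beta^{-K-1}/4$. Choose $m_0$ with $g_{m_0}\le g+\eta$, and then $\de$ as in the hypothesis with $\beta^{m_0+K}\de\le g$. Let $m_1$ be the largest integer with $\beta^{m_1}\de\le g$, and put $s=n(\de)+m_1$.

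Take $x\in C_\ep$, and let $v,w$ realize $\de$ from $x$ at a time $n\in[n(\de),n(\de)+K]$. Put $m=s-n$ and $t=\beta^m\de$. Then $m\ge m_0$ and $4\eta<t\le g$. The midpoint $y$ of $T_v(x)$ and $T_w(x)$ lies in $C_\ep$, so $|T_u(y)|\le g+\eta$ for some $u\in\A_N^m$. The remainders $T_{vu}(x)$ and $T_{wu}(x)$ are the two numbers $T_u(y)\pm t/2$. One of them has modulus at most
\[
\max\{t/2,\ g+\eta-t/2\}\le g-\eta .
\]
Since $x$ was arbitrary, $g_s\le g-\eta$, a contradiction.
\end{proof}

Next we show that uniform branching makes the remainders of a point dense. Forming sums of close pairs is an idea from \cite{EJK98}; compare \cite{FHOR}. Collecting, at a single scale, contributions from blocks of very different lengths is in the spirit of the work on dimensions of self-similar measures in \cite{BV,KK}. We need only an elementary version.

Given $Q>1$, the \emph{scale} of $\de\ne0$ is the integer $s$ with $Q^{-s-1}<|\de|\le Q^{-s}$.

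\begin{lemma}\label{lem: scales}
Let $F\subset\R$ be finite. Suppose that for each $y\in F$ the differences $y'-y$, $y'\in F\setminus\{y\}$, have at most $m$ different scales. Then $\#F\le\lceil2Q\rceil^m$.
\end{lemma}
\begin{proof}
The case $m=0$ is clear. Let $m\ge1$ and $D=\diam F>0$. Cut $F$ into at most $\lceil2Q\rceil$ pieces of diameter at most $D/(2Q)$. Each $y\in F$ is at distance at least $D/2$ from some point of $F$, and the scale of that distance does not occur within the piece containing $y$. Apply induction to each piece.
\end{proof}

Let $A\subset\Z$ be finite. Let $\Sigma\subset A^\f$ be obtained by forbidding a set, possibly empty, of blocks of length three. Let $\Lg$ be the set of finite prefixes of sequences in $\Sigma$. We call a block $w$ \emph{free} if $w\Sigma\subset\Sigma$.

Two blocks $v,w$ over $A$ are \emph{separated} if $\Pi(v')\ne\Pi(w')$ whenever $v',w'$ are blocks over $A$ of equal length beginning with $v,w$ respectively. Separation is preserved if we extend the two blocks, or put a common prefix in front of them. Moreover,
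\begin{equation}\label{eq: monic}
ud\text{ and }u(d+1)\text{ are separated if $\beta$ is not an algebraic integer,}
\end{equation}
because an equality $\Pi(v')=\Pi(w')$ would be a monic equation for $\beta$.

\begin{proposition}\label{prop: dense}
Let $Y$ be a compact subset of the interior of $\Pi(\Sigma)$, and let $\W$ be a finite set of free blocks. Suppose that each $y\in Y$ has two separated blocks $v,w\in\W$ with $T_v(y),T_w(y)\in Y$. Then $\{T_w(x):w\in\Lg\}$ is dense in $\R$ for every $x\in Y$.
\end{proposition}
\begin{proof}
Let $p$ be twice the largest length in $\W$, and use scales with $Q=\beta^p$. Let $B$ be a bound for $|\Pi|$ on $A^\f$.

\emph{Step 1: a binary tree.} Consider the concatenations $w^1\cdots w^j$ of blocks of $\W$ such that $T_{w^1\cdots w^i}(x)\in Y$ for all $i\le j$, and call their prefixes \emph{good}. A good block can be completed to such a concatenation with fewer than $p/2$ further digits. It can then be continued by either of two separated blocks. So a good block of length $np$ has two separated good extensions of length $(n+1)p$.

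Choosing two such extensions each time, we obtain a binary tree. Its $n$-th level consists of $2^n$ good blocks of length $np$ with distinct values of $\Pi$. The same completion gives an $\eta>0$ such that, for every good $w$,
\begin{equation}\label{eq: inner}
|T_w(y)-T_w(x)|\le\eta\quad\Longrightarrow\quad y=\Pi(c)\text{ for some $c\in\Sigma$ beginning with }w .
\end{equation}
In particular $|T_w(x)|\le B$.

\emph{Step 2: each interval of levels offers many scales.} Choose a branch of the tree uniformly at random, and let $a^{(n)}$ be its vertex at level $n$. An \emph{alternative} on the interval $(t,t+n]$ is a vertex $b\ne a^{(t+n)}$ at level $t+n$ which begins with $a^{(t)}$ and has the same last two digits as $a^{(t+n)}$. Its \emph{displacement} is $\Pi(b)-\Pi(a^{(t+n)})\ne0$. Let $S(t,n)$ be the set of scales of these displacements.

Fix $c>0$ with $\lceil2Q\rceil^{2c}<2$. Given $a^{(t)}$, there are $2^n$ equally likely choices of $a^{(t+n)}$. Sort them by their last two digits. By Lemma \ref{lem: scales}, at most $(\#A)^2\lceil2Q\rceil^{2cn}$ of them have $\#S(t,n)\le2cn$.

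A displacement has modulus at most $2BQ^{-t-n}$. So at most $cn+O(1)$ elements of $S(t,n)$ are smaller than $t+n+cn$. Also, $Q^t$ times a displacement lies in a finite set depending only on $n$. So all elements of $S(t,n)$ are at most $t+D(n)$, for some increasing function $D(n)\ge n$.

Say that $(t,t+n]$ \emph{hits} $s$ if $s\in S(t,n)$ and $s\ge t+n+cn$. In that case
\begin{equation}\label{eq: range}
(t,t+n]\subset(s-D(n),\,s-cn].
\end{equation}
For all large $n$, uniformly in $t$, the interval hits at least $cn/2$ scales with probability at least $1/2$.

\emph{Step 3: many disjoint intervals hit one scale.} Fix positive integers $j$ and $r$, and put $I=\lceil8r/c\rceil$. Choose $n_1$ so large that Step 2 applies to all $n\ge n_1$, and that
\[
cn_1\ge j,\qquad rQ^{-cn_1}\le\eta .
\]
Choose $n_1<n_2<\cdots<n_I$ with $cn_{i+1}\ge D(n_i)$, and a common multiple $H\ge D(n_I)$ of these numbers. For each $i$, partition $(0,H]$ into intervals of length $n_i$.

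The expected number of pairs consisting of one of these intervals and a scale it hits is at least $cIH/4$. All these scales lie in $[1,2H]$. Hence, for some branch and some $s$, at least $cI/8\ge r$ of the intervals hit $s$. They are pairwise disjoint. This is clear for intervals of equal length, and follows from \eqref{eq: range} for intervals of different lengths.

\emph{Step 4: combining the alternatives.} Take $r$ of these intervals, and on each of them an alternative whose displacement $\de_i$ has scale $s$. Put $m=s-\lceil cn_1\rceil$ and $w=a^{(m)}$. All $r$ intervals lie in $(0,m]$.

For $\xi\in\{0,1\}^r$, form $w_\xi$ from $w$ by using the digits of the $i$-th alternative on the $i$-th interval whenever $\xi_i=1$. The last two digits of each interval are unchanged. So no forbidden block is created, and $w_\xi$ has the same last two digits as $w$. Moreover $\Pi(w_\xi)=\Pi(w)+\sum_i\xi_i\de_i$.

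Let $y=x-\frac12\sum_i\de_i$. Then $|T_w(y)-T_w(x)|\le rQ^{m-s}\le\eta$. By \eqref{eq: inner} there is a block $wu\in\Lg$ of length $(s-j)p$ with $|T_{wu}(y)|\le B$. All the blocks $w_\xi u$ belong to $\Lg$, and
\[
T_{w_\xi u}(x)=T_{wu}(y)+Q^{s-j}\sum_{i=1}^r\Big(\frac12-\xi_i\Big)\de_i .
\]
These numbers form a set that is symmetric about a point of $[-B,B]$. Its diameter exceeds $rQ^{-j-1}$, and its gaps are at most $Q^{-j}$. If first $j$ and then $r$ are large enough, this set meets any prescribed non-empty open interval.
\end{proof}

We will work with bases satisfying one of two conditions:
\begin{enumerate}
\item[(H1)] $\beta<G_N$, and $\beta$ is not an algebraic integer;
\item[(H2)] $N=2$, $\beta\le\sqrt2$, and $\beta^2$ is a Pisot number but $\beta$ is not.
\end{enumerate}
Under (H2), $-\beta$ is a conjugate of $\beta$ and all other conjugates lie in the open unit disc. An equality $\Pi(v')=\Pi(w')$ therefore remains true in base $-\beta$. Consequently,
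\begin{equation}\label{eq: conj}
\begin{minipage}{0.8\textwidth}
under (H2), two sequences over $A$ whose sums in base $-\beta$ differ by at least $\kappa>0$ have separated prefixes of length depending only on $\kappa$, $A$ and $\beta$.
\end{minipage}
\end{equation}

\begin{proposition}\label{prop: hit}
Assume {\rm(H1)} or {\rm(H2)}, and let $U\subset\R$ be open and non-empty. There is a $K$ such that every $x\in C_\ep$ has a block $w$ over $\A_N$ with $|w|\le K$ and $T_w(x)\in U$.
\end{proposition}
\begin{proof}
We claim that each $y\in(0,M)$ is mapped into $(0,M)$ by two separated blocks. Only countably many expansions are eventually constant, and the remainders of all other expansions lie in $(0,M)$.

Under (H1), $y$ has a continuum of expansions \cite{EJK90,Baker}. Take two that are not eventually constant, and suppose that they begin with $ud$ and $ud'$, where $d<d'$. Then $T_{ud}(y)$ and $T_{u(d+1)}(y)$ lie in $(0,M)$, and \eqref{eq: monic} applies.

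Under (H2) we have $\beta^2\le2$. So the sums supported on odd positions fill an interval, and so do those supported on even positions. There is thus a continuum of decompositions $y=y_{\rm odd}+y_{\rm even}$. They give expansions of $y$ with distinct sums $y_{\rm even}-y_{\rm odd}$ in base $-\beta$. The claim follows from \eqref{eq: conj}.

By Lemma \ref{lem: core}, the two blocks can be extended so as to map $y$ into $\inte C_\ep$. The same blocks then serve for a neighbourhood of $y$. By compactness, Proposition \ref{prop: dense} applies with $\Sigma=\A_N^\f$ and $Y=C_\ep$. Hence the open sets $T_w^{-1}(U)$ cover $C_\ep$, and finitely many of them suffice.
\end{proof}

The time at which Proposition \ref{prop: hit} reaches $U$ is out of our control, and $K$ grows as $U$ shrinks. We will therefore use it only for a fixed $U$. From then on the digit differences are imposed by a Kakeya-type covering argument. Such robust coverings also underlie the recurrent compact sets of Moreira and Yoccoz \cite{MY}.

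\begin{proposition}\label{prop: transport}
Assume {\rm(H1)} or {\rm(H2)}. Let $\Sigma$ and $\Lg$ be as above, with $A\subset[1-N,N-1]$. Suppose that
\[
\si:=\sup_{e\in\Sigma}\sum_{i\ge1}|e_i|\beta^{-i}<\min\Big\{M-1,\ \frac M2\Big\}.
\]
Suppose also that, for some $\Delta\in X_{\beta,N}-X_{\beta,N}$, the set $\{T_e(\Delta):e\in\Lg\}$ contains arbitrarily small non-zero numbers. Then $L_N(\beta)=0$.
\end{proposition}
\begin{proof}
Choose $\ep$ satisfying \eqref{eq: eps}, $\si+4\ep\le M-1$ and $\si+2\ep<M/2$. Put $U=(\si+2\ep,M-\si-2\ep)$. We claim that for $e\in\Lg$ and $y\in U$ there is a block $v$ such that $v$ and $v+e$ are blocks over $\A_N$ and $T_v(y)\in[2\ep,M-2\ep]$.

Let $n=|e|$, and write $e_i^\pm=\max\{\pm e_i,0\}$. For $0\le i\le n$ put
\[
I_i=\Big[2\ep+\sum_{j=i+1}^ne_j^-\beta^{i-j},\ M-2\ep-\sum_{j=i+1}^ne_j^+\beta^{i-j}\Big].
\]
Each $I_i$ has length at least one. So the intervals $d+I_i$ with $e_i^-\le d\le N-1-e_i^+$ form a single interval. Comparing endpoints, and using $\beta M=M+N-1$, we see that this interval contains $\beta I_{i-1}$. Since $U\subset I_0$, the digits of $v$ can be chosen one after another. This proves the claim.

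There are blocks $w,w'$ over $\A_N$ of equal length with $T_{w'}-T_w\equiv\Delta$. Let $K$ be given by Proposition \ref{prop: hit} for the open set $T_w^{-1}(U)$. Take $e\in\Lg$ with $0<|T_e(\Delta)|\le\ep$, and let $x\in C_\ep$. Choose $u$ with $|u|\le K$ and $y:=T_{uw}(x)\in U$, and then choose $v$ by the claim. By \eqref{eq: add},
\[
T_{uwv}(x)=T_v(y),\qquad T_{uw'(v+e)}(x)=T_v(y)+T_e(\Delta).
\]
So $|T_e(\Delta)|$ is realized from $x$ at time $|u|+|w|+|e|$. As $K$ does not depend on $e$, Proposition \ref{prop: criterion} applies.
\end{proof}

\section{Proof of Theorem \ref{th: odd}}\label{sec: odd}

\begin{proof}[Proof of Theorem \ref{th: odd}]
(i) The number $G_N$ is a Pisot number, so $L_N(G_N)\ge\ell_N(G_N)>0$. Let $\beta>G_N$. We use the periodic unique expansions of \cite{Baker}: let $c=k^\f$ if $N=2k+1$, and $c=(k(k-1))^\f$ if $N=2k$. Put $x=\Pi(c)$. The inequality $\beta>G_N$ says that $x<1$. The remainders $r_n$ of $c$ take only the values $x$ and $M-x\le x$. Hence $r_n\in(M-1,1)$ for all $n$.

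Suppose that $w\in\A_N^n$ and $T_w(x)\in[0,M]$. Then the remainders after all prefixes of $w$ lie in $[0,M]$. Since $r_i$ is the only point of $r_i+\Z$ in $[0,M]$, induction gives $w=c_1\cdots c_n$.

As $x<1$, every element of $X_{\beta,N}$ not exceeding $\beta^nx$ has the form $\beta^n\Pi(w)$ with $w\in\A_N^n$. So $[\beta^nx-M,\beta^nx]$ contains exactly one element of $X_{\beta,N}$. This holds for every $n$, and therefore $L_N(\beta)\ge M/2$.

(ii) We follow the proof of \cite[Theorem 1.4(ii)]{AK}. With $n=\lceil N/2\rceil$ we have $X_{\beta,n}+X_{\beta,n}\subset X_{\beta,N}$. By Feng's theorem, $\ell_n(\beta)=0$. By \cite[Lemma 2.2]{AK} it follows that, for every $\de>0$, the set $X_{\beta,n}$ contains a finite set $F$ of diameter greater than one whose gaps are smaller than $\de$. The gaps of $X_{\beta,n}$ are at most one \cite[Lemma 2.1]{AK}. So the gaps of $F+X_{\beta,n}$ are smaller than $\de$, and $L_N(\beta)\le\de$.

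For odd $N$ we have $\lceil N/2\rceil=G_N$, which gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{th: even}}\label{sec: even}

Let $N=2k\ge4$, and suppose that $\beta$ is not an algebraic integer. In view of Theorem \ref{th: odd} we may assume that $k<\beta<G_N$. For the digit differences we take
\[
A=\{1-k,\cdots,k-1\},\qquad\Sigma=A^\f,\qquad\si=\frac{k-1}{\beta-1}.
\]
Since $k<\beta<k+1$, we have $1/2<\si<1$, $\Pi(\Sigma)=[-\si,\si]$ and $\si<\min\{M-1,M/2\}$.

The only obstacle to Proposition \ref{prop: transport} is that expansions over $A$ may stop branching. The next lemma describes this situation.

\begin{lemma}\label{lem: dich}
Suppose that $L_N(\beta)>0$, and let $1/2<\mu\le\si$. Then there are $a,b\in\Sigma$ with $\Pi(a)=\Pi(b)$ and $b_1=a_1+1$ such that the following holds. In both sequences the remainder $y_t$ after the $t$-th digit $d_t$ lies in $[-\mu,\mu]$ for all $t\ge1$. For all $t\ge2$, with at most one exceptional index in one of the two sequences,
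\begin{equation}\label{eq: quiet}
d_t<k-1\ \Longrightarrow\ y_t\le1-\mu,\qquad d_t>1-k\ \Longrightarrow\ y_t\ge\mu-1 .
\end{equation}
\end{lemma}
\begin{proof}
Let
\[
S=\bigcup_{d=1-k}^{k-2}\beta^{-1}[d+1-\mu,\ d+\mu].
\]
This is a compact subset of $(-\si,\si)$ with non-empty interior. Each $y\in S$ has two \emph{children} $T_d(y),T_{d+1}(y)\in[-\mu,\mu]$.

Suppose that every point of $S$ is mapped into $\inte S$ by two separated blocks. By compactness, Proposition \ref{prop: dense} applies with $Y=S$. By Feng's theorem, $S$ contains some $\Delta\in X_{\beta,N}-X_{\beta,N}$. Proposition \ref{prop: transport} then gives $L_N(\beta)=0$, contrary to our assumption. So we may fix $y\in S$ for which there are no two such blocks.

The \emph{central expansion} of $z\in[-\mu,\mu]$ is obtained by always choosing a digit in $A$ that minimizes the modulus of the remainder. Since $\beta\mu\le k-1+\mu$, its remainders stay in $[-\mu,\mu]$. Call $z$ \emph{quiet} if neither $z$ nor any of these remainders lies in $\inte S$.

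By \eqref{eq: monic} and the choice of $y$, one child of $y$ is quiet. Its central expansion gives one of our two sequences. If the other child is also quiet, we use its central expansion for the second sequence. If not, we follow its central expansion until we first reach a point $z\in\inte S$. Again by \eqref{eq: monic} and the choice of $y$, one child of $z$ is quiet. We pass to that child and continue with its central expansion.

Apart from the first digits and the digit used at $z$, every digit $d_t$ is now a central digit chosen at a point outside $\inte S$. If $d_t<k-1$, this gives $y_t\le1/2$ and $y_t\notin(1-\mu,\mu)$. Hence $y_t\le1-\mu$. The second implication is symmetric.
\end{proof}

For part (i) we need the following known fact (cf.\ \cite{GS,KLD}), whose short proof we recall. Sidorov \cite{Sid} used its binary version in a similar way.

\begin{lemma}\label{lem: periodic}
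If $\beta'<\beta_c(2k-1)$, then every unique $\beta'$-expansion over $\A_{2k-1}$ is eventually periodic.
\end{lemma}
\begin{proof}
Let $V_n$ be the set of sequences all of whose shifts lie lexicographically between $(\overline{\omega_n^-})^\f$ and $(\omega_n^-)^\f$, equality being allowed. The quasi-greedy $\beta'$-expansion of $1$ is smaller than $(\lambda_i)$, and hence smaller than $(\omega_n^-)^\f$ for large $n$. By the lexicographic characterization of unique expansions \cite[Theorem 3.4]{KL}, every non-constant unique expansion has a tail in this $V_n$.

We have $V_0=\{(k-1)^\f\}$ and $\omega_{n+1}^-=\omega_n\overline{\omega_n}$. If a sequence in $V_{n+1}$ contains $\omega_n$ or $\overline{\omega_n}$, the two defining inequalities force it to end in $(\omega_n\overline{\omega_n})^\f$. Otherwise it belongs to $V_n$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: even}(i)]
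Suppose that $\beta<\beta_c(2k-1)$ and $L_N(\beta)>0$. Apply Lemma \ref{lem: dich} with $\mu=\si$, and add $k-1$ to all digits of $a$ and $b$. By \eqref{eq: quiet}, from some index on, the tail after a non-maximal digit has sum $y_t+\si\le1$. Likewise, the reflected tail after a non-zero digit has sum $\si-y_t\le1$.

In a base $\beta'\in(\beta,\beta_c(2k-1))$ these inequalities become strict. So both sequences end in unique $\beta'$-expansions. By Lemma \ref{lem: periodic}, $a$ and $b$ are eventually periodic, say with common period $p$. Then
\[
(1-\beta^{-p})\sum_{i\ge1}(b_i-a_i)\beta^{-i}=0
\]
is a finite equation with integer coefficients and leading coefficient $1$. This makes $\beta$ an algebraic integer, a contradiction.
\end{proof}

Above $\beta_c(2k-1)$ the sequences of Lemma \ref{lem: dich} need not be periodic. For large $k$ we turn them to our advantage. Their remainders are so small that many delayed copies of their difference can be carried along at the same time.

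For the rest of this section let $k\ge2000$, and put
\[
\zeta=3/k,\qquad\mu=1-\zeta,\qquad W=[M/2-\mu,\ M/2+\mu].
\]
Then $1/2<\mu<\si$, $324\zeta<1/2$ and $W\subset(0,M)$. Fix $\ep$ as in \eqref{eq: eps} with $W\subset C_\ep$. Note that
\begin{equation}\label{eq: digits}
|\beta y-y'|<(k+2)(1-3/k)<k-1\qquad\text{whenever }|y|,|y'|\le\mu .
\end{equation}
Since $(\beta-1)M/2=k-1/2$, it follows that
\begin{equation}\label{eq: W}
u,u'\in W\text{ and }\beta u-u'\in\Z\quad\Longrightarrow\quad\beta u-u'\in\A_N .
\end{equation}

An \emph{orbit} is a real sequence $\ga=(\ga_t)_{t\in\Z}$ such that $\ga_t=0$ for $t<0$ and $\ga_t-\beta\ga_{t-1}\in\Z$ for all $t$. Sums, differences and delays of orbits are orbits. For a finite set $\G$ of orbits, let $\diam_t\G$ be the diameter of $\{\ga_t:\ga\in\G\}$.

Fix a starting point $z\in W$. We say that $\G$ is \emph{present at time $t\ge-1$ in position $u$} if, for each $\ga\in\G$, the point $u+\ga_t$ lies in $W$ and equals $T_w(z)$ for some $w\in\A_N^{t+1}$. Every $\G$ is present at time $-1$ in position $z$.

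\begin{lemma}\label{lem: carry}
Let $\G$ be a finite set of orbits.
\begin{enumerate}
\item[(a)] If $\G$ is present at time $t-1$ and $\diam_t\G\le1-2\zeta$, then $\G$ is present at time $t$.
\item[(b)] Let $\ga$ be an orbit and $\kappa\ge0$. If $\G\cup(\G+\ga)$ is present at time $t-1$, $\diam_t\G\le1+\kappa$ and $\kappa+2\zeta\le|\ga_t|\le1/2$, then $\G$ is present at time $t$.
\item[(c)] If $\diam_t\G\le3/2$ for all $t\le t_0$, then $\G$ is present at time $t_0$ for all $z$ in a non-empty open interval. This interval depends only on the values of the orbits up to time $t_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The numbers $u'$ with $u'+\ga_t\in W$ for all $\ga\in\G$ form a closed interval $I_t$ of length $2-2\zeta-\diam_t\G$. Suppose that $\G$ is present at time $t-1$ in position $u$. By \eqref{eq: W}, it is present at time $t$ in every position $u'\in I_t\cap(\beta u+\Z)$.

In (a), $I_t$ has length at least one, so such a $u'$ exists.

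In (b), $\G$ is present at time $t-1$ in two positions $u$ and $u+\ga_{t-1}$. Their multiples by $\beta$ are at distance $|\ga_t|$ in $\R/\Z$. The complement of $I_t$ in $\R/\Z$ is empty or an open arc of length at most $\kappa+2\zeta$. It cannot contain both points.

In (c), every $I_t$ has length at least $1/2-2\zeta>1/\beta$. Choose $u_{t_0}\in\inte I_{t_0}$. Working backwards, choose $u_{t-1}\in\inte I_{t-1}$ with $\beta u_{t-1}-u_t\in\Z$. Then every $z$ close to $u_{-1}$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: even}(ii)]
Suppose that $L_N(\beta)>0$, and apply Lemma \ref{lem: dich} with $\mu=1-\zeta$. By \eqref{eq: digits}, no digit after the first equals $\pm(k-1)$. So \eqref{eq: quiet} says that $|y_t|\le\zeta$.

For $t\ge0$ let $\de_t$ be the remainder of $a$ minus the remainder of $b$ after $t+1$ digits, and let $\de_t=0$ for $t<0$. Then $\de$ is an orbit, and for some $h\ge1$,
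\begin{equation}\label{eq: small}
\de_0=1,\qquad|\de_h|\le1,\qquad|\de_t|\le2\zeta\quad\text{for }t\ne0,h .
\end{equation}
For $t\ge0$, the number $\de_t$ is the value at $\beta$ of a monic integer polynomial of degree $t$. These numbers are therefore non-zero and distinct. In each of two cases we verify the hypothesis of Proposition \ref{prop: criterion}, which gives a contradiction.

\emph{Case I: $\inf_{t\ge0}|\de_t|=0$.} By Lemma \ref{lem: carry}(c) and (a), the set $\{0,\de\}$ is present at every time $t\ge h$, for all $z$ in a fixed open interval. By Proposition \ref{prop: hit}, this interval is reached from every $x\in C_\ep$ within $K$ steps. So $|\de_t|$ is realized from $x$ at a time in $[t+1,t+1+K]$, as required.

\emph{Case II: $\inf_{t\ge0}|\de_t|>0$.} If $t>h$ and $|\de_t|<\zeta/4$, then $|\de_{t+1}-\beta\de_t|<1$, and so $\de_{t+1}=\beta\de_t$. Hence there is an integer $D>h$ such that any $D$ consecutive indices $t>h$ include one with $|\de_t|\ge\zeta/4$. Put $t_0=321D$.

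The sequence $\de$ is bounded and its terms with $t\ge0$ are distinct. So we can choose $\tau>t_0$ and $t_1>\tau+h$ such that the orbit
\[
\Delta_t=\de_t-\de_{t-\tau}
\]
has $|\Delta_{t_1}|$ positive and as small as we wish. After time $t_0$ this orbit is small except at the two times $\tau$ and $\tau+h$. We prepare one auxiliary orbit for each of them.

For $1\le i\le160$ choose an integer $s_i\in(2iD-D,\,2iD]$ and a sign $\chi_i$ such that
\[
\chi_i\de_{\tau+h-s_i}\ge\zeta/4\quad(i\le16),\qquad\chi_i\de_{\tau-s_i}\ge\zeta/4\quad(i>16).
\]
Define
\[
\ga'_t=\sum_{i=1}^{16}\chi_i\de_{t-s_i},\qquad\ga''_t=\sum_{i=17}^{160}\chi_i\de_{t-s_i}.
\]
By the choice of the signs and by \eqref{eq: small},
\[
\ga'_{\tau+h}\ge4\zeta,\qquad\ga''_\tau\ge36\zeta,\qquad|\ga'_t|\le32\zeta\ \text{ and }\ |\ga''_t|\le288\zeta\quad\text{for }t>t_0 .
\]
Put
\[
\G_0=\{0,\Delta\},\qquad\G_1=\G_0\cup(\G_0+\ga'),\qquad\G_2=\G_1\cup(\G_1+\ga'').
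\]

The delays $0,s_1,\cdots,s_{160}$ are more than $h$ apart. So at each time $t\le t_0$ at most one of the $161$ delayed copies of $\de$ exceeds $2\zeta$ in modulus. Thus $\diam_t\G_2\le1+320\zeta<3/2$. By Lemma \ref{lem: carry}(c), $\G_2$ is present at time $t_0$ for all $z$ in an open interval $U$. This interval depends only on the $s_i$ and $\chi_i$. It therefore belongs to a \emph{finite} family that is independent of $\tau$ and $t_1$. For $z\in U$ we continue with Lemma \ref{lem: carry} as follows.
\begin{itemize}
\item For $t_0<t<\tau$ we have $\diam_t\G_2\le324\zeta$. By (a), $\G_2$ is present at time $\tau-1$.
\item We have $\diam_\tau\G_1\le1+34\zeta$ and $36\zeta\le\ga''_\tau\le1/2$. By (b), $\G_1$ is present at time $\tau$.
\item For $\tau<t<\tau+h$ we have $\diam_t\G_1\le36\zeta$. By (a), $\G_1$ is present at time $\tau+h-1$.
\item We have $\diam_{\tau+h}\G_0\le1+2\zeta$ and $4\zeta\le\ga'_{\tau+h}\le1/2$. By (b), $\G_0$ is present at time $\tau+h$.
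\item For $t>\tau+h$ we have $\diam_t\G_0\le4\zeta$. By (a), $\G_0$ is present at time $t_1$.
\end{itemize}
Proposition \ref{prop: hit} provides a single $K$ for all intervals in the finite family. So $|\Delta_{t_1}|$ is realized from every $x\in C_\ep$ at a time in $[t_1+1,t_1+1+K]$. This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th: two}}\label{sec: two}

Let $N=2$. If $\beta<\sqrt2$ and $\beta^2$ is not a Pisot number, then $L_2(\beta)=0$ by \cite[Theorem 1.4]{Feng}. We may therefore assume that $\beta<\beta_*$ and that (H1) or (H2) holds.

A non-zero digit difference now determines both digits, so such differences must be sparse. Let $\Sigma\subset\{-1,0,1\}^\f$ consist of the sequences in which any three consecutive digits include at most one non-zero digit. Blocks of $\Lg$ ending in $00$ are free, and
\[
\si=\frac{\beta^2}{\beta^3-1},\qquad M=\frac{\beta^2+\beta+1}{\beta^3-1}.
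\]
The inequality $\si<M-1$ is equivalent to $\beta^3<\beta+2$, and $\si<M/2$ is equivalent to $\beta^2<\beta+1$. Both hold.

The inverses of $T_0$, $T_{100}$ and $T_{(-1)00}$ map $[-\si,\si]$ onto three subintervals. These cover $[-\si,\si]$, because $\beta^3\le\beta^2+2$. Hence $\Pi(\Sigma)=[-\si,\si]$. Put
\[
\rho=\frac{\beta^2-1}{\beta^2+1},\qquad J=[-\beta^2\rho,\ \beta^2\rho].
\]
Then $1+\rho=\beta^2(1-\rho)$. The condition $\beta^3<\beta+2$ is also equivalent to $\beta^2\rho<\si$. So $J$ lies in the interior of $\Pi(\Sigma)$.

\begin{lemma}\label{lem: options}
\begin{enumerate}
\item[(a)] Let $0<y\le1-\rho$, and let $n\ge1$ be the least integer with $\beta^ny\ge1-\rho$. Then both $0^{n-1}100$ and $0^n100$ map $y$ into $J$.
\item[(b)] Let $1-\rho<y\le\beta^2\rho$. Then a block $(100)^j$, with $j$ bounded in terms of $\beta$, maps $y$ into $[\rho-1,1-\rho]\subset J$. This case does not occur if $\beta\le\sqrt2$.
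\end{enumerate}
The same holds for negative $y$, with the digit $-1$ in place of $1$.
\end{lemma}
\begin{proof}
In (a), both $\beta^ny$ and $\beta^{n+1}y$ lie in $[1-\rho,1+\rho]$.

In (b), we have $T_{100}(y)=y-(\beta^3-1)(\si-y)$. So the block $100$ decreases $y$ by at least the fixed amount $(\beta^3-1)(\si-\beta^2\rho)>0$. On the other hand,
\[
T_{100}(y)>\beta^3(1-\rho)-\beta^2=-\frac{\beta^2(\beta-1)^2}{\beta^2+1}>-\frac2{\beta^2+1}=\rho-1 .
\]
Finally, $\beta^2\rho\le1-\rho$ is equivalent to $\beta^2\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: two}]
By Feng's theorem, $J$ contains infinitely many elements of $X_{\beta,2}-X_{\beta,2}$. We claim that one of them, $\Delta$, satisfies $T_e(\Delta)\ne0$ for all $e\in\Lg$.

Under (H1) any non-zero element will do, since $T_e(\Delta)$ is then the value at $\beta$ of an integer polynomial with leading coefficient $\pm1$. Under (H2) these elements are algebraic integers in $\mathbb Q(\beta)$. Their images under all embeddings other than $\beta\mapsto-\beta$ are bounded. As there are infinitely many of them, one has image of modulus greater than $\si$ under $\beta\mapsto-\beta$. This element is not of the form $\Pi(e)$ with $e\in\Lg$, and the claim follows.

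Let
\[
Y=J\cap\overline{\{T_e(\Delta):e\text{ is free}\}},
\]
where the empty block is allowed. If a free block maps a point of $Y$ into $J$, then it maps that point into $Y$. If $0\in Y$, the hypothesis of Proposition \ref{prop: transport} holds and we are done.

Suppose that $0\notin Y$. Then $Y$ is bounded away from zero, so on $Y$ the blocks of Lemma \ref{lem: options} have bounded length. We show that each $y\in Y$ is mapped into $Y$ by two separated free blocks of bounded length.

Under (H1), apply Lemma \ref{lem: options}(b) if necessary, and then (a). The two resulting blocks are separated by \eqref{eq: monic}.

Under (H2), part (a) applies at every point of $Y$. It lets us choose the parity of the position of the next non-zero digit. Iterating, we obtain two expansions of $y$, one supported on even positions and one on odd positions. The remainders of each return to $Y$, after free blocks, at bounded intervals. Their sums in base $-\beta$ are $y$ and $-y$. So \eqref{eq: conj} gives the required blocks.

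By Proposition \ref{prop: dense}, the set $\{T_e(\Delta):e\in\Lg\}$ is dense in $\R$. Proposition \ref{prop: transport} again gives $L_2(\beta)=0$.
\end{proof}

\section{Explicit thresholds}\label{sec: ex}

For the even alphabets not covered by Theorem \ref{th: even}(ii), the undecided interval is short. Let $N=2k\ge4$ and $\beta_c=\beta_c(N-1)$. The sequence $(\alpha_i)=(k(k-1))^\f$ is an expansion of $1$ in base $G_N$. It agrees with $(\lambda_i)$ in the first two places, and $\alpha_i-\lambda_i\le2$ for all $i$. Hence
\[
G_N-\beta_c\le\sum_{i\ge3}(\alpha_i-\lambda_i)\beta_c^{1-i}\le\frac2{\beta_c(\beta_c-1)}<\frac8{N(N-2)} .
\]

\begin{example}
For small even $N$, the table gives approximate values of the bound in Theorem \ref{th: even}(i) or \ref{th: two}(i), and of $G_N$.
\[
\begin{array}{c|ccccc}
N&2&4&6&8&10\\ \hline
\text{bound}&1.521&2.536&3.686&4.761&5.807\\
G_N&1.618&2.732&3.791&4.828&5.854
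\end{array}
\]
\end{example}

For half-integer bases the problem is now settled for every alphabet.

\begin{corollary}
For integers $k\ge1$ and $N\ge2$, we have $L_N(k+\frac12)=0$ if and only if $N\ge2k$.
\end{corollary}
\begin{proof}
If $N\le2k-1$, then $G_N\le k$, and Theorem \ref{th: odd}(i) applies. Since $L_N(\beta)$ is non-increasing in $N$, it remains to treat $N=2k$. We have $3/2<\beta_*$ and $5/2<\beta_c(3)$. For $k\ge3$,
\[
\beta_c(2k-1)>k+\frac{k-1}{k+1}\ge k+\frac12 .
\]
Now apply Theorem \ref{th: two}(i) or Theorem \ref{th: even}(i).
\end{proof}

The smallest Pisot number is the real root $\theta_0\approx1.3247$ of $x^3=x+1$ \cite{Siegel}. Theorem \ref{th: two}(ii) therefore confirms the threshold suggested by Erd\H{o}s and Jo\'o (see \cite{Bloom}). The bases not already covered by \cite{Feng} are square roots of Pisot numbers.

\begin{corollary}
The smallest $\beta>1$ with $L_2(\beta)>0$ is $\theta_0$.
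\end{corollary}

\begin{remark}\label{rem: open}
We expect that, for every $N$, we have $L_N(\beta)=0$ if and only if $\beta<G_N$ and $\beta$ is not a Pisot number. Our results leave the following non-Pisot bases undecided:
\begin{itemize}
\item algebraic integers in $(N/2,G_N)$ for even $N\ge4$, and in $(\sqrt2,G_2)$ for $N=2$;
\item the interval $[\beta_c(N-1),G_N)$ for even $N$ with $4\le N<4000$;
\item the interval $[\beta_*,G_2)$ for $N=2$.
\end{itemize}
We have not tried to optimize the number $4000$.
\end{remark}

\end{document}
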